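\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Orientation mixing through random rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay estimates of Coti Zelati, Dietert and
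G\'erard-Varet for the Saintillan--Shelley model of active suspensions,
linearised around the incoherent state. It covers (i) inviscid damping,
(ii) its persistence up to time $\nu^{-1/2}$ under a small rotational diffusion
$\nu$, and (iii) enhanced dissipation at rate $\nu^{1/2}$, in the whole range of
spectral stability. The logarithmic losses of the original estimates disappear.

The idea is to realise the diffusion by a random rigid rotation of the sphere.
The phase in the Feynman--Kac formula is then linear in the orientation, so that
every diffusive moment is an average of ordinary Fourier transforms on the
sphere. Three elementary bounds on these transforms take the place of
hypocoercive functionals and viscosity-adapted vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Mixing in active suspensions}

Consider particles that swim at unit speed in a direction $p\in\bbS^2$. A spatial
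Fourier mode of their density, with unit wave vector $k$, is multiplied over time
by $\e^{-itk\cdot p}$. Its moments in $p$ are therefore Fourier transforms on the
sphere. They decay like $t^{-1}$, and like $t^{-2}$ when the integrand vanishes at
the critical points $\pm k$ of the phase. This orientation mixing plays the role
that phase mixing plays in Landau damping.

If the orientation also diffuses, the mode solves
\[
  \partial_t\psi+ik\cdot p\,\psi=\nu\Delta\psi ,
\]
and the explicit formula is no longer available. Proving the same decay uniformly
in $\nu$ is the main difficulty in the work of Coti Zelati, Dietert and
G\'erard-Varet \cite{CDG} on active suspensions. In this paper we show that the
explicit formula survives as an average, and we deduce their results from it.

\subsection{The model}
The model of Saintillan and Shelley \cite{SS} couples a density of elongated
swimmers to a Stokes flow in a periodic box. Its linearisation around the uniform,
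or incoherent, state is
\begin{gather*}
  \partial_t\psi+V p\cdot\nabla_x\psi
  =\frac{3\gamma}{4\pi}\,p\otimes p:\nabla_x u+\nu\Delta_p\psi,\\
  -\Delta_xu+\nabla_xP=\alpha\nabla_x\cdot\int_{\bbS^2}\psi\,p\otimes p\,\dd p,
  \qquad \nabla_x\cdot u=0 .
\end{gather*}
Here $V$ is the swimming speed, $\gamma$ a shape parameter and $\alpha$ the
strength of the active stress. The Fourier modes in $x$ decouple. After rescaling
as in \cite[Section~1.2]{CDG}, each nonzero mode obeys
\begin{equation}\label{eq:mode}
\begin{aligned}
  &\partial_t\psi+ik\cdot p\,\psi
   =\frac{3i\Gamma}{4\pi}(k\cdot p)(u\cdot p)+\nu\Delta\psi,
   \qquad \psi|_{t=0}=\psi^{in},\\
  &u(t)=i\eps\int_{\bbS^2}(k\cdot p)\,\big(p-(k\cdot p)k\big)\,\psi(t,p)\,\dd p ,
\end{aligned}
\end{equation}
where $k\in\bbS^2$, $\Gamma\ge0$, $\nu\ge 0$, and $\Delta$ is the
Laplace--Beltrami operator. Pullers correspond to $\eps=1$ and pushers to
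$\eps=-1$. The coupling through $u$ is a bounded operator on $L^2(\bbS^2)$, so
\eqref{eq:mode} has a unique mild solution in $C(\RR_+;L^2(\bbS^2))$.

\subsection{Decay around the incoherent state: main result}
The function
\begin{equation}\label{eq:S}
  S(b):=\ln\frac{1+b}{1-b}+\frac{2b}{3(1-b^2)}-\frac{4}{3b}
\end{equation}
increases strictly from $-\infty$ to $+\infty$ on $(0,1)$. Let
$b_c\approx0.62$ be its zero, and set
\[
  \Gamma_c:=+\infty\quad\text{if }\eps=1,\qquad
  \Gamma_c:=\frac{4}{3\pi b_c^2(1-b_c^2)}\quad\text{if }\eps=-1 .
\]
This is the sharp stability threshold identified in \cite{CDG}. When $\nu=0$,
negative powers of $\nu$ are read as $+\infty$.

\begin{theorem}[\textbf{Mixing and enhanced dissipation}]\label{thm:main}
Let $\eps=\pm1$, $\Gamma\in[0,\Gamma_c)$ and $\delta>0$. There are an absolute
constant $\eta>0$ and constants $\nu_0=\nu_0(\Gamma)\in(0,1)$ and
$C=C(\delta,\Gamma)$ such that, for all $0\le\nu\le\nu_0$, $k\in\bbS^2$ and
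$\psi^{in}\in H^{2+\delta}(\bbS^2)$, the solution of \eqref{eq:mode} satisfies
\begin{align}
  |u(t)|&\le C\min\Big(\frac1{(1+t)^2}+\nu,\ \e^{-\eta\nu^{1/2}t}\Big)
     \|\psi^{in}\|_{H^{2+\delta}}, && t\ge0,\label{eq:main-u}\\
  \|\psi(t)\|_{L^2}&\le C\,\e^{-\eta\nu^{1/2}t}\,
     \|\psi^{in}\|_{H^{2+\delta}}, && t\ge0,\label{eq:main-L2}\\
  \|\psi(t)\|_{H^{-1-\delta}}&\le \frac{C}{1+t}\,
     \|\psi^{in}\|_{H^{2+\delta}}, && 0\le t\le\nu^{-1/2}.\label{eq:main-weak}
\end{align}
\end{theorem}

We comment on the statement and on related work.

\begin{remark}
Theorem~\ref{thm:main} contains the three main theorems of \cite{CDG}, which we
number as in the arXiv version.
\begin{itemize}
\item The case $\nu=0$ is their Theorem~1, with data in $H^{2+\delta}$ instead of
$H^{3+\delta}$.
\item For $t\le\nu^{-1/2}$ we have $\nu\le4(1+t)^{-2}$. Hence \eqref{eq:main-u}
and \eqref{eq:main-weak} give their Theorem~2, without the factors $\ln(2+t)$.
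\item For $t\ge\nu^{-1/2}$ we have $(1+t)^{-2}\le\nu$. Hence \eqref{eq:main-u} and
\eqref{eq:main-L2} give their Theorem~3, without the factors $|\ln\nu|^M$ and
$1+t$.
\end{itemize}
\end{remark}

\begin{remark}
The diffusive estimates of \cite{CDG} rest on a vector field $J_\nu$ adapted to
the viscosity. They require hypocoercive estimates for $\psi$ and $J_\nu\psi$, an
energy estimate for $J_\nu^2\psi$, nested cutoffs, a maximum principle, and a
second pass for times beyond $\nu^{-1/2}$. Here this part of the argument is
replaced by Lemma~\ref{lem:fourier} and Section~\ref{sec:diffusive}. The same
authors later extended their method to include convection by the fluid, with the
mixing rate $t^{-3/2}$, and proved nonlinear stability \cite{CDG2}. We do not
address the nonlinear problem. Inviscid damping in a time-integrated sense, and
enhanced dissipation for small coupling, were obtained independently of \cite{CDG}
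by Albritton and Ohm \cite{AO}.
\end{remark}

\begin{remark}
The work closest in method is that of Liss and Luan \cite{LL} on parallel shear
flows. They recover the uniform mixing rates of Albritton and Beekie \cite{AB} by
estimating a random oscillatory integral path by path, discarding a rare event,
and invoking enhanced dissipation at late times. We use the same scheme. What is
added here is a choice of noise on the sphere for which the phase needs no
analysis, and the passage from the leading rate $t^{-1}$ to the rate $t^{-2}$
required for $u$. We also derive enhanced dissipation from the pathwise bounds.
The principle that mixing enhances dissipation is well known
\cite{CKRZ,CDE,FI}; see \cite{BBP} for its use with mixing bounds that are uniform
in the diffusivity.
\end{remark}

\subsection{Key ideas}\label{sec:ideas}
By rotation invariance we take $k=e:=(0,0,1)$. We write
\[
  L:=-ip_3+\nu\Delta,\qquad f_j(p):=p_jp_3\quad(j=1,2),\qquad
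  (\phi,F):=\int_{\bbS^2}\phi F\,\dd p ,
\]
with no complex conjugation in the pairing. The operators $\e^{tL}$ are
contractions on $L^2$, and they are symmetric for this pairing. The constants in
$\lesssim$ may depend on $\delta$ and $\Gamma$, but not on $\nu$, $t$ or the data.

As in \cite{CDG}, we first reduce to a Volterra equation. In \eqref{eq:mode} we
have $u_3=0$ and $u_j=i\eps(\psi,f_j)$ for $j=1,2$, and Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
  \psi(t)=\e^{tL}\psi^{in}
  +\frac{3i\Gamma}{4\pi}\sum_{j=1}^2\int_0^tu_j(s)\,\e^{(t-s)L}f_j\,\dd s .
\end{equation}
The operator $L$ is invariant under $p_1\mapsto-p_1$ and under the exchange of
$p_1$ and $p_2$. Thus $(\e^{tL}f_1,f_2)=0$ and
$(\e^{tL}f_1,f_1)=(\e^{tL}f_2,f_2)$. Pairing \eqref{eq:duhamel} with $f_j$ gives
the scalar equations
\begin{equation}\label{eq:volterra}
  u_j+K^\nu\star u_j=U_j,\qquad
  K^\nu(t):=\frac{3\eps\Gamma}{4\pi}(\e^{tL}f_1,f_1),\qquad
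  U_j(t):=i\eps(\e^{tL}\psi^{in},f_j),
\end{equation}
where $K\star u(t):=\int_0^tK(t-s)u(s)\,\dd s$. The kernel and the sources are
controlled by the following estimates.

\begin{proposition}\label{prop:semigroup}
There are absolute constants $c>0$ and $\nu_1\in(0,1)$ such that, for
$0\le\nu\le\nu_1$, $t\ge0$ and $\delta>0$,
\begin{align}
  \|\e^{tL}\phi\|_{L^2}&\le2\,\e^{-c\nu^{1/2}t}\|\phi\|_{L^2},\label{eq:ED}\\
  |(\e^{tL}\phi,F)|&\lesssim\big((1+t)^{-1}+\nu\big)
      \|\phi\|_{H^{1+\delta}}\|F\|_{H^{1+\delta}},\label{eq:mix1}\\
  |(\e^{tL}\phi,f_j)|&\lesssim\big((1+t)^{-2}+\nu\big)\|\phi\|_{H^{2+\delta}},
      \qquad j=1,2.\label{eq:mix2}
\end{align}
\end{proposition}

To prove it, we move all points of the sphere by one and the same random rotation
$R_t$. The phase accumulated along the path $R_sp$ is then linear in $p$, and
\[
  (\e^{tL}\phi,F)=\EE\int_{\bbS^2}\e^{-iX_t\cdot p}\,\phi(R_tp)\,F(p)\,\dd p,
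  \qquad X_t:=\int_0^tR_s^Te\,\dd s .
\]
This is an inviscid integral in which $te$ has been replaced by a nearby vector
$X_t$. Its critical points are at distance about $(\nu t)^{1/2}$ from the poles.
In \eqref{eq:mix2}, the function $f_j$ vanishes at the poles, and by symmetry we
may assume that $\phi$ does too. The leading term of the stationary phase
expansion then has size $t^{-1}\cdot\nu t=\nu$, which explains the rate
$t^{-2}+\nu$.

Section~\ref{sec:volterra} treats Volterra equations, and
Section~\ref{sec:inviscid} collects the inviscid facts.
Proposition~\ref{prop:semigroup} is proved in Section~\ref{sec:diffusive}, and
Theorem~\ref{thm:main} in Section~\ref{sec:conclusion}. No result of \cite{CDG}
is used.

\section{Weighted bounds for Volterra equations}\label{sec:volterra}

Let $\cL K(\lambda):=\int_0^\infty\e^{-\lambda t}K(t)\,\dd t$. We rely on the
classical Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS}: if
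$K^0\in L^1(\RR_+)$ satisfies
\begin{equation}\label{eq:spectral}
  1+\cL K^0(\lambda)\neq0\qquad\text{for all }\Re\lambda\ge0,
\end{equation}
then there is $r\in L^1(\RR_+)$ with $r+r\star K^0=K^0$.

Polynomial decay is known to pass from the kernel and the source to the solution
without loss; see \cite{FHR} and \cite[Section~2]{CDG}. We need a version that is
stable under perturbation of the kernel and allows a truncated weight. As in
\cite{CDG}, we treat the weighted equation as a perturbation of the original one.

\begin{lemma}\label{lem:volterra}
Let $K^0\in L^1(\RR_+)$ satisfy \eqref{eq:spectral}. There is $C_0>0$ with the
following property. Suppose that $\|K-K^0\|_{L^1}\le1/C_0$, and that $u,U$ are
continuous functions on $\RR_+$ with $u+K\star u=U$. Then
\begin{equation}\label{eq:V1}
  \|u\|_{L^a(0,T)}\le C_0\|U\|_{L^a(0,T)},\qquad a\in\{1,\infty\},\quad
  0<T\le\infty .
\end{equation}
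If moreover $|K|\le Bm^{-2}$, where $m(t)=\min(1+t,N)$ and $1\le N\le\infty$, then
\begin{equation}\label{eq:V2}
  \|m^2u\|_{L^\infty}\le C\big(\|m^2U\|_{L^\infty}+\|U\|_{L^1}\big),
\end{equation}
with $C$ depending only on $K^0$ and $B$.
\end{lemma}

\begin{proof}
Let $C_0:=2(1+\|r\|_{L^1})$ and $h:=U-(K-K^0)\star u$. Then $u+K^0\star u=h$,
whence $u=h-r\star h$. In $L^a(0,T)$ with $T<\infty$ this gives
\[
  \|u\|\le\tfrac12C_0\big(\|U\|+C_0^{-1}\|u\|\big),
\]
and \eqref{eq:V1} follows. Next, $v:=m^2u$ solves
\[
  v(t)+K\star v(t)=m(t)^2U(t)-\int_0^t\big(m(t)^2-m(s)^2\big)K(t-s)u(s)\,\dd s .
\]
For $0\le s\le t$ we have $m(s)\le m(t)\le m(s)+m(t-s)$. Hence, for every
$\kappa>0$,
\[
  0\le m(t)^2-m(s)^2\le\kappa\,m(s)^2+(1+\kappa^{-1})\,m(t-s)^2 .
\]
Applying \eqref{eq:V1} to $v$ with $a=\infty$, and to $u$ with $a=1$, we obtain
\[
  \|v\|_{L^\infty(0,T)}\le C_0\Big(\|m^2U\|_{L^\infty}
  +\kappa\|K\|_{L^1}\|v\|_{L^\infty(0,T)}
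  +(1+\kappa^{-1})BC_0\|U\|_{L^1}\Big).
\]
Since $\|K\|_{L^1}\le\|K^0\|_{L^1}+1/C_0$, a small $\kappa$ depending only on
$K^0$ lets us absorb the middle term. We conclude by letting $T\to\infty$.
\end{proof}

\section{The inviscid case}\label{sec:inviscid}

\subsection{Fourier transforms on the sphere}
For $\xi\in\RR^3$, let
\[
  \cF[G](\xi):=\int_{\bbS^2}\e^{-i\xi\cdot p}G(p)\,\dd p .
\]
The next lemma is a low-regularity form of stationary phase.

\begin{lemma}\label{lem:fourier}
Let $2<q<\infty$ and $\xi=\rho\omega$, with $\rho>0$ and $\omega\in\bbS^2$. Then
\begin{align}
  |\cF[G](\xi)|&\le C\rho^{-1/2}\|G\|_{W^{1,1}},\label{eq:F1}\\
  |\cF[G](\xi)|&\le C_q\,\rho^{-1}\|G\|_{W^{1,q}},\label{eq:F2}\\
  |\cF[G](\xi)|&\le 2\pi\rho^{-1}\big(|G(\omega)|+|G(-\omega)|\big)
      +C_q\,\rho^{-3/2}\|G\|_{W^{2,q}},\label{eq:F3}
\end{align}
where $C$ is absolute and $C_q$ depends only on $q$.
\end{lemma}

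\begin{proof}
By density we may assume that $G$ is a polynomial. Let $z=\omega\cdot p$ and
$\sigma=\sqrt{1-z^2}$, and let $\varphi$ be the longitude around $\omega$, so that
$\dd p=\dd z\,\dd\varphi$. The function $g(z):=\int_0^{2\pi}G\,\dd\varphi$ is a
polynomial, and
\[
  \cF[G](\xi)=\int_{-1}^1\e^{-i\rho z}g\,\dd z,\qquad
  g(\pm1)=2\pi G(\pm\omega),\qquad
  \sigma|g'|\le\int_0^{2\pi}|\nabla G|\,\dd\varphi .
\]
Note that $\int_{-1}^1\sigma^{-a}\,\dd z<\infty$ for $a<2$.

The function $A(z):=\int_{-1}^z\big(\e^{-i\rho y}-\rho^{-1}\sin\rho\big)\dd y$
vanishes at $\pm1$, is $2$-Lipschitz, and is bounded by $4/\rho$. Therefore
$|A|\le\min(2\sigma^2,4/\rho)\le3\rho^{-1/2}\sigma$. For every $h\in C^1[-1,1]$,
integration by parts gives
\begin{equation}\label{eq:1D}
  \Big|\int_{-1}^1\e^{-i\rho z}h\,\dd z\Big|
  =\Big|\int_{-1}^1\Big(\frac{\sin\rho}{\rho}\,h-Ah'\Big)\dd z\Big|
  \le3\rho^{-1/2}\int_{-1}^1\big(|h|+\sigma|h'|\big)\,\dd z .
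\end{equation}
The choice $h=g$ proves \eqref{eq:F1}.

Integrating by parts in the usual way instead, we find
\begin{equation}\label{eq:ibp}
  |\cF[G](\xi)|\le\frac{2\pi}{\rho}\big(|G(\omega)|+|G(-\omega)|\big)
  +\frac1\rho\Big|\int_{-1}^1\e^{-i\rho z}g'\,\dd z\Big| .
\end{equation}
By H\"older's inequality,
$\int|g'|\,\dd z\le\int_{\bbS^2}\sigma^{-1}|\nabla G|\,\dd p\le C_q\|\nabla G\|_{L^q}$.
Together with the embedding $W^{1,q}\subset L^\infty$, this proves \eqref{eq:F2}.

Finally, $H:=(\sigma^2g')'=\int_0^{2\pi}\Delta G\,\dd\varphi$ satisfies
$\|H\|_{L^q(-1,1)}\le C_q\|G\|_{W^{2,q}}$. Integrating $H$ from the nearest
endpoint gives $\sigma^2|g'|\le(1-|z|)^{1-1/q}\|H\|_{L^q}$, so that
$|g'|\le\sigma^{-2/q}\|H\|_{L^q}$. As $\sigma^2g''=H+2zg'$, we get
\[
  \int_{-1}^1\big(|g'|+\sigma|g''|\big)\,\dd z
  \le\int_{-1}^1\frac{|H|+3|g'|}{\sigma}\,\dd z\le C_q\|H\|_{L^q}.
\]
Now \eqref{eq:F3} follows from \eqref{eq:ibp} and from \eqref{eq:1D} with $h=g'$.
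\end{proof}

\subsection{The spectral condition}
For $\nu=0$, the kernel in \eqref{eq:volterra} is
\[
  K^0(t)=\frac{3\eps\Gamma}{4}\int_{-1}^1\e^{-itz}w(z)\,\dd z,\qquad
  w(z):=z^2(1-z^2).
\]
Since $w(\pm1)=0$, two integrations by parts show that $K^0(t)=O(t^{-2})$. We
check \eqref{eq:spectral} by the method of Penrose \cite{Pen}, following
\cite[Section~3.2]{CDG}.

\begin{lemma}\label{lem:penrose}
If $0\le\Gamma<\Gamma_c$, then $K^0$ satisfies \eqref{eq:spectral}.
\end{lemma}

\begin{proof}
We may assume $\Gamma>0$. Write $\cL K^0=\frac34\eps\Gamma\,\Phi$, so that
\[
  \Phi(\lambda)=\int_{-1}^1\frac{w(z)}{\lambda+iz}\,\dd z\qquad
  \text{for }\Re\lambda>0 .
\]
As the Laplace transform of an integrable function, $\Phi$ is continuous on
$\{\Re\lambda\ge0\}$, holomorphic in the interior, and tends to zero at infinity.
Also $\Re\Phi\ge0$, which settles the case $\eps=1$.

For $\eps=-1$ we must show that $\Phi$ omits the value $4/(3\Gamma)$, which is
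larger than $\pi w(b_c)$. By Plemelj's formula, $\Re\Phi(ib)=0$ if $b=0$ or
$|b|\ge1$, while for $0<|b|<1$
\[
  \Phi(ib)=\pi w(b)-i\,\mathrm{PV}\!\int_{-1}^1\frac{w(z)}{z+b}\,\dd z
  =w(b)\big(\pi-iS(b)\big).
\]
Here $S$ is the odd function \eqref{eq:S}, and the integral is computed from
$w(z)=w(b)+(z+b)(z-b)(1-z^2-b^2)$. Thus $\pi w(b_c)$ is the only positive real
value of $\Phi$ on the imaginary axis. If $\Phi$ took a larger real value, then by
compactness it would have a largest real value, attained at an interior point.
This contradicts the open mapping theorem.
\end{proof}

\section{Advection-diffusion on the sphere}\label{sec:diffusive}

In this section we prove Proposition~\ref{prop:semigroup}.

\subsection{Representation by random rotations}
Let $\Omega:=p\times\nabla$. Its components $\Omega_j=(e_j\times p)\cdot\nabla$
generate the rotations about the coordinate axes. They are divergence free, and
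$\sum_j\Omega_j^2=\Delta$. Let $A_j$ be the antisymmetric matrix of
$p\mapsto e_j\times p$, and let $W^1,W^2,W^3$ be independent standard Brownian
motions. The linear Stratonovich equation
\[
  \dd R_t=\sqrt{2\nu}\,\sum_{j=1}^3A_jR_t\circ\dd W^j_t,\qquad R_0=\mathrm{I},
\]
defines the classical Brownian motion on $SO(3)$, see \cite{McK}. For every
$p\in\bbS^2$, the process $R_tp$ is a diffusion with generator
$\nu\sum_j\Omega_j^2=\nu\Delta$. We set
\[
  X_t:=\int_0^tR_s^Te\,\dd s,\qquad
  d_t:=|e-R_t^Te|+\Big|e-\frac{X_t}{t}\Big| .
\]
The process $X_t$ is known as kinetic Brownian motion \cite{ABT}, but we only need
the following facts.

\begin{lemma}\label{lem:random}
For $t>0$ and $\phi,F\in L^2(\bbS^2)$,
\begin{equation}\label{eq:FK}
  (\e^{tL}\phi,F)=\EE\,\cF[(\phi\circ R_t)F](X_t).
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:moments}
  \EE\,d_t^2\le C\nu t,\qquad \EE\,d_t^6\le C(\nu t)^3 .
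\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and $\psi(t)=\e^{tL}\phi$. We have
$X_s\cdot p=\int_0^se\cdot R_\tau p\,\dd\tau$. By It\^o's formula, the process
$s\mapsto\e^{-iX_s\cdot p}\psi(t-s,R_sp)$ is therefore a martingale on $[0,t]$.
This gives the Feynman--Kac formula
$\psi(t,p)=\EE[\e^{-iX_t\cdot p}\phi(R_tp)]$. We integrate against $F$ to obtain
\eqref{eq:FK}, which extends to $\phi\in L^2$ by density.

Let $\zeta_s:=1-e\cdot R_se=\frac12|e-R_s^Te|^2$. For an integer $n\ge1$,
\[
  \Delta(1-p_3)^n=n^2(1+p_3)(1-p_3)^{n-1}-n(1-p_3)^n\le2n^2(1-p_3)^{n-1}.
\]
Applying It\^o's formula along $R_se$ gives
$\EE\,\zeta_s^n\le2n^2\nu\int_0^s\EE\,\zeta_\tau^{n-1}\,\dd\tau$, and so
$\EE\,\zeta_s^n\le n!\,(2\nu s)^n$ by induction. Since $e-X_t/t$ is the average of
$e-R_s^Te$ over $[0,t]$, Minkowski's inequality yields \eqref{eq:moments}.
\end{proof}

For $t\le\nu^{-2/3}$, Markov's inequality gives
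$\PP(d_t>\frac12)\le C(\nu t)^3\le C\nu$. On this event we bound the Fourier
transform in \eqref{eq:FK} by the Cauchy--Schwarz inequality. Hence, for
$0<t\le\nu^{-2/3}$,
\begin{equation}\label{eq:good}
  |(\e^{tL}\phi,F)|\le
  \EE\Big[\mathbf 1_{\{d_t\le1/2\}}\,\big|\cF[(\phi\circ R_t)F](X_t)\big|\Big]
  +C\nu\|\phi\|_{L^2}\|F\|_{L^2}.
\end{equation}
Two observations will be used throughout: $|X_t|\ge t/2$ when $d_t\le\frac12$, and
composition with $R_t$ preserves all Sobolev norms.

\subsection{Enhanced dissipation}

\begin{proof}[Proof of \eqref{eq:ED}]
We may assume $\nu>0$. Let $T=\Lambda\nu^{-1/2}$, with $\Lambda\ge1$ to be chosen,
and let $\nu$ be so small that $3T\le\nu^{-2/3}$. Take
$\|\phi\|_{L^2}=\|F\|_{L^2}=1$. The energy identity gives
$2\nu\int_0^T\|\nabla\e^{sL}\phi\|_{L^2}^2\,\dd s\le1$, and likewise for $F$. So
there are $s,s'\in[0,T]$ such that $\phi_1:=\e^{sL}\phi$ and $F_1:=\e^{s'L}F$
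satisfy
\[
  \|\phi_1\|_{L^2},\ \|F_1\|_{L^2}\le1,\qquad
  \|\nabla\phi_1\|_{L^2},\ \|\nabla F_1\|_{L^2}\le(\nu T)^{-1/2}.
\]
In particular, $\|(\phi_1\circ R)F_1\|_{W^{1,1}}\le1+2(\nu T)^{-1/2}$ for every
rotation $R$. Set $t:=3T-s-s'\in[T,3T]$. The symmetry of the semigroup,
\eqref{eq:good} and \eqref{eq:F1} give
\[
  |(\e^{3TL}\phi,F)|=|(\e^{tL}\phi_1,F_1)|
  \le CT^{-1/2}\big(1+(\nu T)^{-1/2}\big)+C\nu
  \le C\big(\nu^{1/4}+\Lambda^{-1}+\nu\big),
\]
with $C$ absolute. We choose $\Lambda$ large, and then $\nu_1$ small, so that the
right-hand side is at most $\frac12$ for $\nu\le\nu_1$. Then
$\|\e^{3TL}\|_{L^2\to L^2}\le\frac12$, and iteration gives \eqref{eq:ED} with
$c=(\ln2)/(3\Lambda)$.
\end{proof}

\subsection{Uniform mixing}

\begin{proof}[Proof of \eqref{eq:mix1} and \eqref{eq:mix2}]
Both bounds are immediate for $t\le1$. For $t\ge\nu^{-2/3}$ they follow from
\eqref{eq:ED}, since $\exp(-c\nu^{-1/6})\lesssim\nu$. We may thus assume
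$1\le t\le\nu^{-2/3}$ and use \eqref{eq:good}. Fix $q=q(\delta)\in(2,\infty)$ such
that $H^{1+\delta}\subset W^{1,q}$ and $H^{2+\delta}\subset W^{2,q}$.

Since $W^{1,q}(\bbS^2)$ is an algebra, \eqref{eq:F2} bounds the expectation in
\eqref{eq:good} by a constant times
$t^{-1}\|\phi\|_{H^{1+\delta}}\|F\|_{H^{1+\delta}}$. This proves \eqref{eq:mix1}.

We turn to \eqref{eq:mix2}. The half-turn $Q=\operatorname{diag}(-1,-1,1)$ leaves
$L$ invariant, and $f_j\circ Q=-f_j$. So $(\e^{tL}\phi,f_j)$ is unchanged if we
replace $\phi$ by $\frac12(\phi-\phi\circ Q)$. We may therefore assume that
\[
  \phi(\pm e)=0,\qquad\|\phi\|_{H^{2+\delta}}\le1 .
\]
By Sobolev embedding, $\phi$ is Lipschitz with constant $\lesssim1$.

Fix a realisation with $d_t\le\frac12$, and drop the subscript $t$ from $R$, $X$
and $d$. Let $G(p):=p_3\,\phi(Rp)$, so that $\|G\|_{W^{2,q}}\lesssim1$. As
$p_3\,(e\times p)=(-f_2,f_1,0)$, the quantities to be estimated in \eqref{eq:good}
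are, up to sign, components of $\cF[(e\times p)G](X)$. We split
$e=X/t+(e-X/t)$, and integrate by parts in the first piece using
$\Omega\,\e^{-iX\cdot p}=i(X\times p)\,\e^{-iX\cdot p}$. This gives
\begin{equation}\label{eq:split}
  \cF[(e\times p)G](X)=\frac it\,\cF[\Omega G](X)
  +\Big(e-\frac Xt\Big)\times\cF[pG](X).
\end{equation}
By \eqref{eq:F2}, the first term is $\lesssim t^{-2}$. For the second, let
$\omega=X/|X|$. Since $|\omega-X/t|=\big|1-|X|/t\big|\le|e-X/t|$, we have
\[
  |R\omega-e|=|\omega-R^Te|\le2\Big|e-\frac Xt\Big|+|e-R^Te|\le2d .
\]
Hence $|G(\pm\omega)|\le|\phi(\pm R\omega)-\phi(\pm e)|\lesssim d$, and
\eqref{eq:F3} gives $|\cF[pG](X)|\lesssim d\,t^{-1}+t^{-3/2}$. Returning to
\eqref{eq:split}, we obtain
\[
  |\cF[(e\times p)G](X)|\lesssim\frac1{t^2}+\frac{d^2}{t}+\frac{d}{t^{3/2}}
  \lesssim\frac1{t^2}+\frac{d^2}{t}.
\]
By \eqref{eq:moments}, the expectation of the right-hand side is
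$\lesssim t^{-2}+\nu$. With \eqref{eq:good}, this proves \eqref{eq:mix2}.
\end{proof}

\section{Decay for the Saintillan--Shelley model}\label{sec:conclusion}

We now prove Theorem~\ref{thm:main}. Let $0\le\nu\le\nu_1$, normalise
$\|\psi^{in}\|_{H^{2+\delta}}=1$, and set
\[
  m(t):=\min(1+t,\nu^{-1/2}),\qquad \eta:=c/8 .
\]

\subsection{Control on $u$}
By \eqref{eq:ED} and \eqref{eq:mix2}, the kernel and the sources in
\eqref{eq:volterra} satisfy
\begin{equation}\label{eq:KU}
  |K^\nu(t)|+|U_j(t)|\lesssim\min\big(m(t)^{-2},\e^{-c\nu^{1/2}t}\big).
\end{equation}
Interpolating between these two bounds and using $1+t\le m(t)(1+\nu^{1/2}t)$, we
also have
\begin{equation}\label{eq:envelope}
  |K^\nu(t)|+|U_j(t)|\lesssim m(t)^{-3/2}\e^{-c\nu^{1/2}t/4}
  \lesssim(1+t)^{-3/2}\,\e^{-\eta\nu^{1/2}t}.
\end{equation}
For fixed $t$, Duhamel's formula gives
\[
  \|\e^{tL}f_1-\e^{-itp_3}f_1\|_{L^2}
  \le\nu\int_0^t\|\Delta(\e^{-isp_3}f_1)\|_{L^2}\,\dd s ,
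\]
so $K^\nu\to K^0$ pointwise as $\nu\to0$. By \eqref{eq:envelope} and dominated
convergence, both $K^\nu$ and $\e^{\eta\nu^{1/2}t}K^\nu$ tend to $K^0$ in
$L^1(\RR_+)$. In view of Lemma~\ref{lem:penrose}, there is $\nu_0\in(0,\nu_1]$
such that Lemma~\ref{lem:volterra} applies to both kernels for
$0\le\nu\le\nu_0$. The kernels do not involve $\delta$, so neither does $\nu_0$.

The function $\e^{\eta\nu^{1/2}t}u_j$ solves the Volterra equation with kernel
$\e^{\eta\nu^{1/2}t}K^\nu$ and source $\e^{\eta\nu^{1/2}t}U_j$. From
\eqref{eq:V1} and \eqref{eq:envelope} we deduce
\begin{equation}\label{eq:u-exp}
  \sup_{t\ge0}\e^{\eta\nu^{1/2}t}|u(t)|
  +\int_0^\infty\e^{\eta\nu^{1/2}t}|u(t)|\,\dd t\lesssim1 .
\end{equation}
Next we apply \eqref{eq:V2} to \eqref{eq:volterra}. With \eqref{eq:KU} and
\eqref{eq:envelope}, it yields $|u(t)|\lesssim m(t)^{-2}\le(1+t)^{-2}+\nu$. This
proves \eqref{eq:main-u}.

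\subsection{Control on $\psi$}
Inserting \eqref{eq:ED} and \eqref{eq:u-exp} into \eqref{eq:duhamel}, we find
\[
  \|\psi(t)\|_{L^2}\lesssim\e^{-\eta\nu^{1/2}t}
  \Big(1+\int_0^t\e^{\eta\nu^{1/2}s}|u(s)|\,\dd s\Big)
  \lesssim\e^{-\eta\nu^{1/2}t},
\]
which is \eqref{eq:main-L2}. Finally, let $t\le\nu^{-1/2}$, so that
$\nu\le4(1+s)^{-2}$ for all $s\in[0,t]$. If $\|F\|_{H^{1+\delta}}\le1$, then
\eqref{eq:duhamel}, \eqref{eq:mix1} and \eqref{eq:main-u} give
\[
  |(\psi(t),F)|\lesssim\frac1{1+t}+\int_0^t\frac{\dd s}{(1+t-s)(1+s)^2}
  \lesssim\frac1{1+t},
\]
where the last step follows by splitting the integral at $t/2$. Taking the
supremum over $F$ gives \eqref{eq:main-weak} and completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
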